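# Limits on the π state in ³He Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The π state of aperture arrays in superfluid ³He-B is attributed to a rotation of the spin-orbit texture. Existing theory describes the texture by a single angle on each side and omits the kinetic energy of the flow. We treat the tunneling junction with both texture and phase as three-dimensional fields. The ratio σ of their stiffnesses is a property of the bulk liquid. For parallel textures and an array of any shape, we find the exact onset of the π branch, prove its uniqueness and local stability, and obtain a sharp threshold for a positive slope. Arrays over which the fields are uniform are solved completely. There the π state can be reached without a jump in the current only if σ > 5.8, whereas weak-coupling theory gives σ < 4.3 at vapor pressure.

---

Near the transition temperature $T_c$, a weak link in superfluid ³He-B carries a current proportional to the sine of the phase difference φ [1]. On cooling, a 65×65 array of apertures was found to develop a π state, in which the slope of the current $J(\phi)$ is positive at $\phi=\pi$ [2,3].

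Viljas and Thuneberg explained this by letting the spin-orbit rotation axis $\hat{\bf n}$ tilt near the junction, at an energy cost $\gamma\eta^2$ for a tilt angle η [4]. Yip found a π state with a fixed texture [5]. The most developed theory combines the tilting mechanism with a pinhole calculation [6–8]. It gives a condition on the array size, and it fits the data when $\hat{\bf n}$ is already tilted far from the junction. In that theory η is constant over the array, γ follows from an assumed radial profile, and the energy used in the fits has no kinetic term.

It is well known that a series inductance skews a current–phase relation and can make it hysteretic [9], and hydrodynamic explanations of the π state have been proposed [10]. The inductance is usually an independent parameter. In ³He-B it is tied to γ, because mass and spin currents spread through the same volume. Any change of geometry that softens the texture also increases the inductance.

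In this letter we work out the consequences. We first bound the energy for an arbitrary coupling. We then study the tunneling junction with parallel $\hat{\bf n}$'s, for general arrays and for a class that can be solved in closed form. Finally we evaluate σ from the anisotropic gradient energy.

*Tunneling junction.*—Consider two reservoirs, $L$ and $R$, that are mirror images in a thin wall at $z=0$ but otherwise arbitrary. The apertures cover a region Σ of the wall. We write $\langle\cdots\rangle$ for the average over Σ weighted by the density of apertures.

The order parameter is $\Delta e^{i\varphi}R(\hat{\bf n},\theta_0)$ with $\cos\theta_0=-1/4$. We assume that the reservoirs are free of vortices and that the array is large compared with the dipole length. As in Ref. [4], walls only serve to fix $\hat{\bf n}$ far away. The energy is

$$F=\frac12\int_{L,R}d^3r\left[K_\varphi|\nabla\varphi|^2+K|\nabla\hat{\bf n}|^2\right]+\langle F_J\rangle, \tag{1}$$

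$$F_J=-G\cos\chi,\qquad G=\alpha\psi_{zz}+\beta(\psi_{xx}+\psi_{yy}). \tag{2}$$

Here $K_\varphi=\rho_s(\hbar/2m_3)^2$, and the one-constant form of the bending energy is that of Ref. [7]. The coupling (2) is that of Ref. [4], with the local values $\chi=\varphi^R-\varphi^L$ and $\psi_{ij}=R^L_{\mu i}R^R_{\mu j}$. We take $0\le\beta\le\alpha$ and put $A=\alpha+\beta$. The phase difference far from the wall is φ, and $J=(2m_3/\hbar)\,dF/d\phi$.

The geometry enters through one operator. For a function $u$ on Σ we define

$$\langle uDu\rangle=\frac1\mu\min\int_R d^3r\,|\nabla u|^2, \tag{3}$$

where the minimum is over extensions of $u$ that vanish far away. The length μ is chosen so that the lowest eigenvalue of $D$ is 1. The inverse of $D$ is a Neumann Green's function and has a positive kernel. The capacitance of the array is $C=\mu\langle 1D1\rangle\ge\mu$.

Let $d^{L,R}$ be the angles between $\hat{\bf n}$ and its far values, and introduce the lumped energy

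$$F_x(\phi)=\min_{\chi,\hat{\bf n}^L,\hat{\bf n}^R}\Big\{\frac{K_\varphi x}{4}(\phi-\chi)^2+\frac{Kx}{2}\big[(d^L)^2+(d^R)^2\big]+F_J\Big\}. \tag{4}$$

The minimum of (1) satisfies

$$F_\mu(\phi)\le F(\phi)\le F_C(\phi). \tag{5}$$

For the lower bound, use $|\nabla\hat{\bf n}|\ge|\nabla d|$ and $\langle uDu\rangle\ge\langle u^2\rangle$, and minimize at each point of Σ. For the upper bound, move $\hat{\bf n}$ along great circles, with all deviations proportional to the harmonic function that equals 1 on Σ. The argument holds for any local $F_J$ and any far orientations of $\hat{\bf n}$.

For a uniform disk of radius $a$ between half-spaces, $C=4a$ and $\mu=1.159\pi a$ [11]. Thus $\gamma=Kx/2$ is confined between $1.82Ka$ and $2Ka$, while the radial profile of Refs. [4,7] gives $\pi Ka$. More importantly, the same length $x$ multiplies the kinetic term in (4). We therefore define

$$E_L=\frac{K_\varphi\mu}{2},\quad E_S=\frac{K\mu}{5},\quad \sigma=\frac{E_L}{E_S}=\frac{5K_\varphi}{2K},\quad k=\frac{A}{E_S},\quad \ell=\frac{\alpha+2\beta}{E_L}. \tag{6}$$

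The ratio σ is independent of geometry, and we shall find $\sigma>3/2$. At fixed aperture density, $k$ and $\ell$ grow linearly with the size of the array. With a frozen parallel texture the junction would be hysteretic for $\ell>1$.

*The π branch.*—From here on $\hat{\bf n}=\hat{\bf z}$ far away on both sides. The unit quaternion $(q,{\bf v})$ of the rotation ψ is

$$q=\tfrac18(3+5\,\hat{\bf n}^L\!\cdot\hat{\bf n}^R),\qquad {\bf v}=\tfrac{\sqrt{15}}8(\hat{\bf n}^R-\hat{\bf n}^L)-\tfrac58\,\hat{\bf n}^L\times\hat{\bf n}^R .$$

The diagonal elements of ψ are $1-2(v^2-v_i^2)$, so that

$$G=2Aq^2-\alpha+2(\alpha-\beta)v_z^2. \tag{7}$$

Define $q(\eta)=1-\frac54\sin^2\eta$, which vanishes at $\eta_*=\arctan2$. Given any texture, let η be the mean of the polar angles of $\hat{\bf n}$ at mirror points, cut off at $\eta_*$. The bending energy is then at least $K\int_R|\nabla\eta|^2$. The angle between $\hat{\bf n}^L$ and $\hat{\bf n}^R$ is at most the sum of their polar angles, so $G\ge G(\eta)\equiv2Aq(\eta)^2-\alpha$.

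Both bounds are attained by $\hat{\bf n}^{L,R}=(\mp\sin\eta,0,\cos\eta)$, which has $v_z=0$. Whenever $\cos\chi\le0$ on Σ, the problem thus reduces exactly to minimizing

$$F=\tfrac12E_L\langle(\chi-\phi)D(\chi-\phi)\rangle+5E_S\langle\eta D\eta\rangle-\langle G(\eta)\cos\chi\rangle \tag{8}$$

with $0\le\eta\le\eta_*$.

It is convenient to use $s=\eta^2$. Then

$$\frac{dG}{ds}=-5Ap,\qquad p=q(\eta)\frac{\sin2\eta}{2\eta}=1-\frac{23}{12}s+\cdots. \tag{9}$$

The function $p$ decreases from 1 to 0, so $G$ is strictly convex in $s$. At $\phi=\pi$ the phase equation is solved by $\chi\equiv\pi$, and the tilt obeys

$$D\eta=kf(\eta),\qquad f=\eta p. \tag{10}$$

For $k\le1$ the minimum is $\eta=0$, because $G(\eta)\ge G(0)-5A\eta^2$. For $k>1$ this solution is unstable against the lowest mode of $D$, and the minimum has $\eta>0$. Since $\int|\nabla\sqrt s|^2$ is also convex in $s$, the positive solution is unique; this convexity argument is standard [12]. We call the solution the π branch. It exists precisely for $k>1$ and is unique up to rotation of $\hat{\bf n}$ about $\hat{\bf z}$.

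To test its stability we need two facts. First,

$$\frac Gp=2A\eta\left(\cot\eta-\tfrac14\tan\eta\right)-\frac\alpha p \tag{11}$$

decreases with η, and hence $G\le(\alpha+2\beta)p$. Second, integration by parts with (10) gives, for any $h$,

$$\langle hDh\rangle-k\langle ph^2\rangle=\frac1\mu\int_R\eta^2|\nabla(h/\eta)|^2\ge0. \tag{12}$$

Variations $h$ of the phase and $u$ of the tilt decouple at $\chi=\pi$. Their second variations satisfy

$$E_L\langle hDh\rangle-\langle Gh^2\rangle\ge(\sigma A-\alpha-2\beta)\langle ph^2\rangle,$$

$$10E_S\langle uDu\rangle-10A\langle f'u^2\rangle\ge10A\langle(p-f')u^2\rangle. \tag{13}$$

Both are positive, because $\sigma>3/2\ge(\alpha+2\beta)/A$ and $p-f'=-\eta\,dp/d\eta$. The π branch is therefore locally stable for every $k>1$, even when $\ell\gg1$.

If also $\ell\le1$, it is the absolute minimum at $\phi=\pi$. Indeed, for any texture a deviation $h$ of the phase costs at least $E_L\langle h^2\rangle/2$ and gains at most $(\alpha+2\beta)\langle h^2\rangle/2$.

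In large arrays the situation changes. The energy of the π branch exceeds $-\alpha$, whereas a state with $\chi=0$ and $\hat{\bf n}\equiv\hat{\bf z}$ has energy $\pi^2K_\varphi C/4-\alpha-2\beta$. The π branch is thus only metastable if

$$\beta>\pi^2K_\varphi C/8. \tag{14}$$

For $\beta>0$ this eventually holds, since β grows as the area and $C$ as the linear size.

*Threshold of the π state.*—The tilt is even in $\phi-\pi$ and does not affect the curvature of the branch at $\phi=\pi$. Minimizing (8) over $h=\partial\chi/\partial\phi$ gives

$$F''(\pi)=\min_h\left[E_L\langle(h-1)D(h-1)\rangle-\langle Gh^2\rangle\right]. \tag{15}$$

The choice $h=0$ shows that $F''(\pi)\le K_\varphi C/2$, however strong the coupling. The choice $h=1$ shows that a π state needs $\langle G\rangle<0$.

Let $\eta_0$ be the zero of $G$. We now show that in every geometry a π state requires

$$k>k_0\equiv\frac1{p(\eta_0)},\qquad q(\eta_0)=\sqrt{\frac{\alpha}{2A}}. \tag{16}$$

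The key point is that $P(s)=sp$ lies below its tangent at $s_0=\eta_0^2$. We have

$$\frac{dP}{ds}=\frac{p+f'}2,\qquad f'=\frac{16q^2-9q-2}5,\qquad f''=-\left(8q-\tfrac94\right)\sin2\eta .$$

For $q\ge9/32$ both $p$ and $f'$ decrease with η. For $1/4\le q\le9/32$ we have $f''\le1/4$, while $dp/d\eta=(f'-p)/\eta<-1/4$. Thus $P$ is concave for $q\ge1/4$. This range contains $s_0$, since $q(\eta_0)\ge1/2$.

For $q\le1/4$ we have $p<0.14$ and $f'\le-2/5$, so $P$ decreases and stays below 0.109. In this range the lowest of the tangents is that for $\beta=\alpha$. It equals $0.1677-0.0711(s-0.469)$ and exceeds 0.113 up to $\eta_*^2=1.226$. This proves the tangent property.

Suppose now that $\langle G\rangle<0$. Because $G$ is convex and decreasing in $s$, Jensen's inequality gives $\langle s\rangle>s_0$. Multiplying (10) by η and using $P'(s_0)<p(\eta_0)$, we obtain

$$\langle s\rangle\le\langle\eta D\eta\rangle=k\langle P\rangle\le k\left[P(s_0)+P'(s_0)(\langle s\rangle-s_0)\right]<k\,p(\eta_0)\langle s\rangle, \tag{17}$$

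which is (16). The threshold $k_0$ rises from 1.687 at $\beta=0$ to 2.80 at $\beta=\alpha$. In terms of the inductance it reads

$$\ell>\frac{k_0}{\sigma}\,\frac{\alpha+2\beta}{\alpha+\beta}>\frac{1.68}{\sigma}. \tag{18}$$

No choice of array or cell avoids this bound.

Conversely, a π state appears for sufficiently large $k$ at any fixed shape. We assume that Σ has no cusps and that the aperture density on it lies between positive bounds. Since $f'(\eta_*)\ne0$, there is a constant $b>0$ with $f\ge b(\eta_*-\eta)$ on $[\eta_0,\eta_*]$.

Let $W$ solve the linear problem $DW=bk(1-W)$. As $k$ grows, $W$ increases to the potential of a conductor covering Σ. That potential is 1 up to the edge, so the convergence is uniform by Dini's theorem. Once $W>\eta_0/\eta_*$ everywhere on Σ, the function $\eta_*W$ is a subsolution of (10) and lies below the unique positive solution. Then $G<0$ on all of Σ, and (15) is positive.

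*Equipotential arrays.*—If the lowest mode of $D$ is constant, then $\mu=C$ and the bounds (5) coincide. The fields are then uniform over the array, as assumed in Refs. [4,6,7], and $\gamma=5E_S/2$ is exact. Examples are a uniform membrane across a straight channel and a disk with aperture density proportional to $(a^2-r^2)^{-1/2}$. A uniform disk is close to this case, with $\mu/C=0.91$.

For these arrays

$$F(\phi)=\min_\chi\left[\tfrac12E_L(\phi-\chi)^2+F_0(\chi)\right], \tag{19}$$

where $F_0$ is the energy of the model in Ref. [4]. Put $c=-\cos\chi$. The texture is untilted for $c\le1/k$, and otherwise $kcp(\eta)=1$.

Equation (15) becomes $F''(\pi)=-GE_L/(E_L-G)$, which is positive exactly when $k>k_0$. The bound (16) is therefore sharp. Provided $\sigma A>k_0(\alpha+2\beta)$ and $\beta>0$, enlarging the array produces in turn no π branch, a branch with negative slope, a π state of lowest energy, and a metastable π state. This is the sequence that Ref. [4] found numerically for a single aperture.

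The equilibrium current is continuous in φ if and only if $F_0''\ge-E_L$ for all χ. Otherwise $E_L\chi^2/2+F_0$ is not convex, and the minimum in (19) jumps.

On the untilted part $F_0''=-(\alpha+2\beta)c$. On the tilted part, differentiating $F_0'=G\sin\chi$ with the help of (9) gives

$$F_0''=-\frac{G}{kp}-\frac{10Ak\,(1-c^2)}{d(p^{-2})/ds}. \tag{20}$$

As a function of $s$, $p$ is entire of order 1/2 with only positive zeros $s_j$. Hence $p=\prod_j(1-s/s_j)$, and $p^{-2}$ is convex. Together with (11), this shows that both terms of (20) increase with $s$.

The steepest descent of the current thus occurs just after the tilt sets in. There $c=1/k$ and $d(p^{-2})/ds=23/6$. For $k>1$ the current is therefore continuous if and only if

$$\sigma\ge\frac{\alpha+2\beta}{\alpha+\beta}+\frac{60}{23}(k^2-1). \tag{21}$$

Combining this with (16), a π state with a continuous current exists for some array size if and only if

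$$\sigma>\sigma_*\equiv\frac{\alpha+2\beta}{\alpha+\beta}+\frac{60}{23}(k_0^2-1). \tag{22}$$

Both terms increase with $\beta/\alpha$, so $\sigma_*>5.8$ always.

| $\beta/\alpha$ | $\eta_0$ | $k_0$ | $\sigma_*$ |
|---|---|---|---|
| 0 | 0.505 | 1.69 | 5.82 |
| 0.157 (fit of Ref. [4]) | 0.551 | 1.88 | 7.7 |
| 1 | 0.685 | 2.80 | 19.3 |

*Evaluation of the stiffness.*—The full gradient energy of the B phase is $\lambda_1(\partial_iR_{\mu i})^2+\lambda_2(\partial_iR_{\mu j})^2$, together with a surface term proportional to $R_{\mu z}\partial_iR_{\mu i}$ [13]. We fix $K$ by solving the onset problem with this energy for two half-spaces.

A small tilt multiplies $R$ from the right by a rotation through a vector $\boldsymbol\omega$ in the plane of the wall, with $\omega^2=\frac52\eta^2$. To second order the surface term is a total derivative. The bulk energy becomes $\lambda_1(\nabla\times\boldsymbol\omega)^2+2\lambda_2(\partial_i\omega_j)^2$, and (7) gives $\delta G=-\frac12A|\boldsymbol\omega^R-\boldsymbol\omega^L|^2$.

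Minimizing over the $z$ dependence at a wave vector ${\bf Q}$ along the wall, we find the energy $Q(\kappa_l|\omega_l|^2+\kappa_t|\omega_t|^2)$ on each side. The longitudinal and transverse coefficients are

$$\kappa_l=\sqrt{2\lambda_2(2\lambda_2+\lambda_1)},\qquad\kappa_t=2\lambda_2+\lambda_1. \tag{23}$$

The compliance is $(1+\epsilon M)/\kappa Q$. Here κ is the harmonic mean of $\kappa_l$ and $\kappa_t$, $\epsilon=(\kappa_t-\kappa_l)/(\kappa_t+\kappa_l)$, and $M$ is the longitudinal projector minus the transverse one. For $\lambda_1=2\lambda_2$ we have $\kappa=8(\sqrt2-1)\lambda_2$ and $\epsilon=0.172$.

The tilt sets in at $A=\kappa\mu/\Lambda$, where Λ is the largest eigenvalue of the compliance on Σ relative to its value at $\epsilon=0$. For any shape $1\le\Lambda\le1+\epsilon$. The upper bound follows from $\|M\|=1$. The lower one follows by averaging the scalar mode over the polarizations $x$ and $y$, since $M$ is traceless.

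For a uniform disk we can do better. Let $\nu_m$ be the largest scalar eigenvalue in the angular harmonic $m$, with $\nu_0=1$. On the unit disk the kernel $1/Q$ multiplies the source $r^me^{im\vartheta}$ by [14]

$$c_m\,{}_2F_1(m+\tfrac12,-\tfrac12;m+1;r^2)\le c_m,\qquad c_m=\frac{(2m-1)!!}{(2m)!!}.$$

The radial kernel is positive, so $\nu_m\le1.16c_m$. The matrix $M$ couples the harmonic $m+1$ of $\omega_x+i\omega_y$ only to the harmonic $m-1$ of $\omega_x-i\omega_y$. Pairs without the zeroth harmonic have eigenvalues below $0.58(1+\epsilon)<1$. The remaining pairs give $\Lambda\le1+\epsilon^2\nu_2/(1-\nu_2)<1.023$.

Thus the choice $K=5\kappa$ in (1) reproduces the onset of the anisotropic theory for a disk within 2.3%.

In weak-coupling theory, neglecting the antisymmetric Fermi-liquid parameters, $\lambda_1=2\lambda_2$, $\lambda_2=\hbar^2\rho(1-Y)/40m_3m^*$ and $\rho_s=\rho(1-Y)/(1+F_1^sY/3)$, where $Y$ is the Yosida function [13]. Therefore

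$$\sigma=\frac{K_\varphi}{2\kappa}=\frac{5(1+\sqrt2)}8\,\frac{1+F_1^s/3}{1+F_1^sY/3}. \tag{24}$$

At $T_c$ this is 1.509, which justifies the inequality used in (13). At vapor pressure $m^*/m_3=1+F_1^s/3=2.80$ [15]. Then σ rises to 3.0 at $0.55T_c$ and to 4.2 at $T=0$, and it never reaches $\sigma_*$. The poorly known parameter $F_1^a$ would have to reduce $K$ by more than a quarter to change this, even at $T=0$.

As an example, take the values fitted in Ref. [4] at $0.55T_c$: $\alpha=0.2207$ aJ, $\beta=0.0347$ aJ and $\gamma=0.245$ aJ. They imply $k=2.6$ and $\ell\approx1.0$. The right side of (21) is then 16, five times the available σ. The continuous curve obtained there for parallel $\hat{\bf n}$'s acquires a jump once the flow is included.

*Conclusion.*—A spontaneous tilt of parallel textures gives a locally stable π state in every sufficiently large array, but never with a negligible inductance. At vapor pressure the bound (18) is $\ell>0.39$ at all temperatures, and near $T_c$ it is $\ell>1.1$. For equipotential arrays at vapor pressure, the π state is always accompanied by a jump in the current. This gives a reason, independent of α, β and the array size, to prefer the tilted far texture of Ref. [6] as an account of the Berkeley data.

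The nonlinear results assume the one-constant energy (1) and the tunneling form (2), which describes pinholes above about $0.5T_c$ [4]. For antiparallel or tilted far textures we have established only the bounds (5). The jump criterion is proved only for equipotential arrays, and we expect, but have not shown, that it is approximately valid for a uniform disk or square.

Two predictions can be tested. For $\beta>0$, enlarging the array eventually makes the π state metastable, according to (14). A continuous π state with parallel textures in an equipotential array requires $m^*/m_3>3.8$, according to (22) and (24), and should be sought at elevated pressure and low temperature.
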